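\documentclass[a4paper]{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Plancherel-Rotach asymptotics for products of Ginibre and truncated unitary random matrices by a single contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} We give a short proof of the Plancherel-Rotach formula of Neuschel and Stivigny for the \({}_2F_r\) polynomials attached to a product of Ginibre matrices and one truncated unitary matrix. The original proof applies a multivariate saddle point theorem to an \(r\)-fold integral. We use one integral along one fixed arc, on which the saddle point dominates because two quotients of sines are decreasing. Only the residue theorem, the Stirling and reflection formulae, and Laplace's method on an interval are needed. The error term improves from \(o(1)\) to a locally uniform \(O(1/n)\), and a misprint in the phase is corrected. A residue on the same arc identifies the limiting zero distribution as a Raney distribution.

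\section{Introduction}

The squared singular values of a product of independent complex Ginibre matrices form a determinantal point process (see \cite{AIK}, \cite{KZ}). Kuijlaars and Stivigny \cite{KS} proved the same for
\begin{equation}\label{Z}
Z_r=G_r\cdots G_2X,\qquad r\geq 2,
\end{equation}
where \(G_j\) is a Ginibre matrix of size \((n+\nu_j)\times(n+\nu_{j-1})\) and \(X\) is an \((n+\nu_1)\times n\) block of a Haar unitary matrix of order \(l\geq 2n+\nu_1\). For \(\nu_r=0\) and \(\kappa=l-2n+1\), the average characteristic polynomial of \(Z_r^*Z_r\) is a constant multiple of
\begin{equation}\label{F}
F_n(x)=\sum_{k=0}^n\binom{n}{k}\frac{(n+\kappa)_k\,(-x)^k}{k!\,(\nu_1+k)!\cdots(\nu_{r-1}+k)!},
\end{equation}
where \((u)_k=u(u+1)\cdots(u+k-1)\). From now on \(r\geq2\) and \(\kappa,\nu_1,\ldots,\nu_{r-1}\geq0\) are arbitrary fixed integers, and \(\nu=\nu_1+\cdots+\nu_{r-1}\).

Neuschel and Stivigny \cite{NS} determined how these polynomials oscillate for large \(n\). For \(\varphi\) in \(I=\left(0,\frac{\pi}{r+1}\right)\) put
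\begin{equation}\label{asigma}
a=a(\varphi)=\left(\frac{\sin(r+1)\varphi}{\sin(r-1)\varphi}\right)^{1/2},\qquad
\sigma(\varphi)=\frac{(\sin(r+1)\varphi)^{(r+1)/2}}{\sin2\varphi\,(\sin(r-1)\varphi)^{(r-1)/2}}.
\end{equation}
Their main theorem states that
\[
F_n\left(n^{r-1}\sigma(\varphi)\right)=M_n(\varphi)\left\{\cos\left(nf(\varphi)+g(\varphi)\right)+o(1)\right\},
\]
where
\begin{align}
M_n(\varphi)={}&\frac{2(-1)^n}{(2\pi)^{r/2}}\,(an)^{-r/2-\nu}\left(1+2a\cos\varphi+a^2\right)^{\kappa/2}\nonumber\\
&\times\left((r+1)^2-2(r^2-1)a^2\cos2\varphi+(r-1)^2a^4\right)^{-1/4}\label{M}\\
&\times e^{n(r-1)a\cos\varphi}\left(\frac{\sqrt{(1-a^2)^2+(2a\sin\varphi)^2}}{1+a^2-2a\cos\varphi}\right)^n,\nonumber\\
f(\varphi)={}&\frac{\pi}{2}-(r-1)a\sin\varphi+\arctan\frac{1-a^2}{2a\sin\varphi},\label{f}\\
g(\varphi)={}&\left(\frac r2+\nu\right)\varphi-\kappa\arctan\frac{a\sin\varphi}{1+a\cos\varphi}
-\frac12\arctan\frac{(r-1)a^2\sin2\varphi}{r+1-(r-1)a^2\cos2\varphi}.\label{g}
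\end{align}
The arXiv version of \cite{NS} has \(\pi/2\) in place of \(r/2\) in \eqref{g}. This is a misprint, as Remark \ref{misprint} explains.

The proof in \cite{NS} follows Neuschel's treatment of the pure Ginibre case \cite{N}. It writes \(F_n\) as an integral over an \(r\)-dimensional torus, solves a global maximization problem in \(r\) variables, evaluates two Hessian determinants and applies a multivariate saddle point theorem. We know of no other proof of the formula. Limiting zero distributions of hypergeometric polynomials can now be found from finite free convolutions \cite{MMP} or from the growth of the coefficients (see \cite{JKM}, \cite{VA}), but these methods do not give the oscillatory asymptotics.

The paper is organized as follows. In Section 2 we prove the formula with a locally uniform error \(O(1/n)\) (Theorem \ref{PRA}). In Section 3 we deduce the other two main results of \cite{NS}: the rescaled zeros follow the Raney distribution \(R_{\frac{r+1}{2},\frac12}\) (Theorem \ref{WA}), whose density and distribution function are elementary in \(\varphi\) (Theorem \ref{C}). No result of \cite{NS} or \cite{N} is used.

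Several ingredients are borrowed. Writing an alternating binomial sum as a contour integral is the method of N\"orlund and Rice (see \cite{FS}), and such integrals appear for these matrix models in \cite{KZ} and \cite{KS}. The parametrization \eqref{asigma} comes from \cite{NS}. The work closest to ours in method is that of Liu, Wang and Zhang \cite{LWZ} on the correlation kernel of Ginibre products, which they also extend to \eqref{Z} (see also \cite{FW}). From them we take the idea of integrating along the curve traced by the saddle point as \(x\) varies, on which the real part of the phase is monotone on either side of the saddle point. That curve runs into a pole at the origin, so in \cite{LWZ} it is deformed there, and the pieces of the contour are estimated separately. We translate the scaled curve by \(-\frac12\) instead. No deformation is then needed, and a single bound (Lemma \ref{gamma}) holds on the whole arc. Thus the global part of the proof reduces to the sign of the derivative \eqref{key}.

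\section{Plancherel-Rotach formula from a single contour integral}

We begin with the auxiliary results. Logarithms and powers always take their principal values. The first result is Laplace's method on an interval. It is classical (see, e.g., \cite{Olver}), and we include the proof to make the uniformity evident.

\begin{theorem}\label{Laplace}
Let \(\psi\) and \(q\) be complex \(C^4\) functions on \([-\delta,\delta]\) with \(\psi(0)=\psi'(0)=0\) and \(\Re\psi(t)\leq-ct^2\), where \(c>0\). Put \(\lambda=-\psi''(0)\), so that \(\Re\lambda\geq2c\). Then
\[
\int_{-\delta}^{\delta}e^{n\psi(t)}q(t)\,dt=\sqrt{\frac{2\pi}{n\lambda}}\;q(0)+O(n^{-3/2}),
\]
with a constant depending only on \(\delta\), \(c\) and bounds for the \(C^4\) norms of \(\psi\) and \(q\).
\end{theorem}

\begin{proof}
On the segment from \(-n\lambda t^2/2\) to \(n\psi(t)\) the exponential function is bounded by \(e^{-cnt^2}\). Hence Taylor's formula gives
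\[
e^{n\psi(t)}q(t)=e^{-n\lambda t^2/2}\left(q(0)+q'(0)t+\tfrac n6q(0)\psi'''(0)t^3\right)+O\left((t^2+nt^4+n^2t^6)e^{-cnt^2}\right).
\]
The odd terms integrate to zero, the remainder contributes \(O(n^{-3/2})\), and the first term gives a Gaussian integral up to an exponentially small error.
\end{proof}

Our path of integration is the arc
\[
\gamma:\quad w(\theta)=a(\theta)e^{i\theta},\qquad \theta\in I.
\]
We write \(a_0=\sqrt{(r+1)/(r-1)}\), \(x^*=\frac{r+1}{2}a_0^{r-1}\) and \(D=r+1-(r-1)w^2\).

\begin{lemma}\label{curve}
On \(I\) we have \(a'<0\), \(\sigma'<0\) and \(\Re w'<0\). The function \(a\) decreases from \(a_0\) to \(0\), and \(\sigma\) decreases from \(x^*\) to \(0\). Moreover,
\begin{equation}\label{logsigma}
\log\sigma=(r+1)\log w-\log(w-1)-\log(w+1),
\end{equation}
and consequently
\begin{equation}\label{dsigma}
\sigma=\frac{w^{r+1}}{w^2-1},\qquad \frac{\sigma'}{\sigma}=-\frac{w'D}{w(w^2-1)}.
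\end{equation}
\end{lemma}

\begin{proof}
Since \(t\cot t\) decreases strictly on \((0,\pi)\), the quotient \(\sin(r+1)\theta/\sin p\theta\) has negative logarithmic derivative on \(I\) whenever \(0<p<r+1\). The case \(p=r-1\) gives \(a'<0\). The case \(p=2\) then gives \(\sigma'<0\), because \(\sigma=a^{r-1}\sin(r+1)\theta/\sin2\theta\). Also \(\Re w'=a'\cos\theta-a\sin\theta<0\), and the limits at the ends of \(I\) are immediate.

The addition theorem for the sine shows that
\[
w^2-1=\frac{e^{2i\theta}\sin(r+1)\theta-\sin(r-1)\theta}{\sin(r-1)\theta}=\frac{\sin2\theta}{\sin(r-1)\theta}\,e^{i(r+1)\theta}.
\]
Thus \(w^{r+1}/(w^2-1)=\sigma\), which is \eqref{logsigma} modulo \(2\pi i\). The imaginary part of the right side of \eqref{logsigma} lies in \((-2\pi,\pi)\), so equality holds. Differentiation gives the last formula.
\end{proof}

Hence \(\gamma\) runs through the first quadrant from \(a_0>1\) to \(0\). It has finite length because \(a\) is monotone. Together with its end points and its mirror image it forms a positively oriented Jordan curve \(\mathcal L\) in the closed right half-plane which surrounds \((0,a_0)\). If \(G\) is holomorphic near \(\mathcal L\) and \(G(\bar z)=\overline{G(z)}\), then
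\begin{equation}\label{half}
\frac1{2\pi i}\oint_{\mathcal L}G(z)\,dz=\frac1\pi\,\Im\int_\gamma G(z)\,dz.
\end{equation}

For \(x=\sigma(\varphi)\) and \(\Im z>0\) we define the phase
\[
\Phi(z)=(z-1)\log(z-1)+(z+1)\log(z+1)-(r+1)z\log z+(r-1)z+z\log x,
\]
and on \(I\) we define
\begin{equation}\label{S}
S=\log(w+1)-\log(w-1)+(r-1)w.
\end{equation}
The next lemma takes the place of the maximization problem in \cite{NS}.

\begin{lemma}\label{phase}
Let \(K\subset I\) be compact, let \(\varphi\in K\) and put \(\psi(\theta)=\Phi(w(\theta))\). Then \(\psi(\varphi)=S(\varphi)\),
\begin{equation}\label{key}
\psi'(\theta)=w'(\theta)\log\frac{\sigma(\varphi)}{\sigma(\theta)},
\end{equation}
and there is a constant \(c>0\), independent of \(\varphi\in K\), such that
\begin{equation}\label{gauss}
\Re\psi(\theta)\leq\Re\psi(\varphi)-c(\theta-\varphi)^2,\qquad\theta\in I.
\end{equation}
\end{lemma}

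\begin{proof}
We have \(\Phi'(z)=\log(z-1)+\log(z+1)-(r+1)\log z+\log x\). By \eqref{logsigma} this equals \(\log(x/\sigma(\theta))\) at \(z=w(\theta)\), which proves \eqref{key}. Since \(\Phi(w)=w\Phi'(w)+S\), we also obtain \(\psi(\varphi)=S(\varphi)\).

By \eqref{key} and Lemma \ref{curve}, \(\Re\psi'(\theta)\) has the sign of \(\varphi-\theta\) on all of \(I\). Choose \(\delta>0\) such that the closed \(\delta\)-neighbourhood of \(K\) lies in \(I\). There \(\Re w'\) and \((\log\sigma)'\) are at most \(-c_1\) for some \(c_1>0\), so \(|\Re\psi'(\theta)|\geq c_1^2|\theta-\varphi|\) for \(|\theta-\varphi|\leq\delta\). Integration gives \eqref{gauss} for these \(\theta\). For the others it follows, with a smaller \(c\), from the monotonicity and the boundedness of \(I\).
\end{proof}

Finally, we use Stirling's formula in its half-shifted form \cite[(5.11.8)]{DLMF}: for each \(\epsilon>0\),
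\begin{equation}\label{stirling}
E(u):=\frac{\Gamma(u+\frac12)}{\sqrt{2\pi}\,u^ue^{-u}}=1+O\left(\frac1{|u|}\right),\qquad u\to\infty,\quad|\arg u|\leq\pi-\epsilon.
\end{equation}
The advantage of this form is that \(E(u)\) has the finite nonzero limit \(1/\sqrt2\) at \(u=0\).

\begin{lemma}\label{gamma}
The functions
\[
E_n(z)=\frac{E(n(z-1))\,E(n(z+1))}{E(nz)^{r+1}}
\]
are bounded on \(\gamma\), uniformly in \(n\geq1\). On compact subarcs of \(\gamma\) we have \(E_n=1+O(1/n)\).
\end{lemma}

\begin{proof}
The second claim follows from \eqref{stirling}. On the half-plane \(\Re u\geq0\) the function \(E\) is continuous, has no zeros and tends to \(1\) at infinity, so \(E\) and \(1/E\) are bounded there. This leaves only the factor \(E(u)\) with \(u=n(z-1)\) and \(\Re z<1\). As \(\Im u>0\), the reflection formula \(\Gamma(\frac12+u)\Gamma(\frac12-u)=\pi/\cos\pi u\) gives
\[
E(u)E(-u)=\frac1{1+e^{2\pi iu}}=\frac1{1+e^{2\pi inz}},
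\]
and \(1/E(-u)\) is bounded. Since \(a_0>1\), the points of \(\gamma\) with \(\Re z<1\) lie in a sector \(\theta_1\leq\arg z\leq\pi/2\) with \(\theta_1>0\). On this closed sector, vertex included, \(1+e^{2\pi i\zeta}\) has no zeros and tends to \(1\) as \(\zeta\to\infty\). It is therefore bounded away from \(0\).
\end{proof}

We can now prove the main result.

\begin{theorem}[Asymptotics of Plancherel-Rotach type]\label{PRA}
Let \(r\geq2\) and \(\kappa,\nu_1,\ldots,\nu_{r-1}\geq0\) be integers, and let \(\sigma\), \(M_n\), \(f\) and \(g\) be given by \eqref{asigma}--\eqref{g}. Then, as \(n\to\infty\),
\begin{equation}\label{main}
F_n\left(n^{r-1}\sigma(\varphi)\right)=M_n(\varphi)\left\{\cos\left(nf(\varphi)+g(\varphi)\right)+O(1/n)\right\},
\end{equation}
uniformly for \(\varphi\) in compact subsets of \(\left(0,\frac\pi{r+1}\right)\).
\end{theorem}

\begin{proof}
Let \(\varphi\) range over a compact set \(K\subset I\), and put \(x=\sigma(\varphi)\) and \(y=n^{r-1}x\). All estimates are uniform in \(\varphi\in K\).

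We first write \(F_n\) as an integral over \(\gamma\). Consider
\[
G(s)=\frac{n!}{\Gamma(n+\kappa)}\,\frac{\Gamma(s-n)\,\Gamma(s+n+\kappa)\,y^s}{\Gamma(s+1)^2\prod_{j=1}^{r-1}\Gamma(s+1+\nu_j)}.
\]
Its only poles in \(\Re s>-1\) are \(s=0,1,\ldots,n\). The residue of \(\Gamma(s-n)\) at \(s=k\) is \((-1)^{n-k}/(n-k)!\), so the residue of \(G\) is \((-1)^n\) times the term of index \(k\) in \(F_n(y)\). For large \(n\) the curve \(n\mathcal L-\frac12\) surrounds all these poles. Hence, by \eqref{half},
\[
F_n(y)=\frac{(-1)^n}{\pi}\,\Im\int_\gamma nG\left(nz-\tfrac12\right)dz.
\]
By \(\Gamma(u+1)=u\Gamma(u)\), each gamma factor of \(G(nz-\frac12)\) that depends on \(z\) is a rational multiple of \(\Gamma(u+\frac12)=\sqrt{2\pi}\,u^ue^{-u}E(u)\), where \(u\) is \(n(z-1)\), \(n(z+1)\) or \(nz\). The resulting power \(n^{-(r-1)nz}\) cancels against the one in \(y^{nz}\), and we obtain the exact formula
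\begin{equation}\label{exact}
F_n(y)=\frac{(-1)^n}{\pi\sqrt x}\,(2\pi n)^{(1-r)/2}\;\Im\int_\gamma e^{n\Phi(z)}A_n(z)\,dz,
\end{equation}
where
\[
A_n(z)=\frac{(nz+n-\frac12)_\kappa}{(n)_\kappa}\cdot\frac{E_n(z)}{\left((z-\frac1{2n})^2-1\right)\prod_{j=1}^{r-1}(nz+\frac12)_{\nu_j}}.
\]
The arc \(\gamma\) is bounded, keeps a positive distance from \(\pm1\), and lies in \(\Re z\geq0\). So Lemma \ref{gamma} shows that, for large \(n\), we have \(A_n=O(1)\) on all of \(\gamma\), while on compact subarcs
\[
A_n(z)=n^{-\nu}\left(Q(z)+O(1/n)\right),\qquad Q(z)=\frac{(z+1)^\kappa}{(z^2-1)z^\nu}.
\]

Next we apply Laplace's method with \(z=w(\theta)\), taking \(\delta\) as in the proof of Lemma \ref{phase}. By \eqref{gauss} and the finite length of \(\gamma\), the part \(|\theta-\varphi|>\delta\) of the integral is \(O(e^{n\Re S(\varphi)-c\delta^2n})\). On the part \(|\theta-\varphi|\leq\delta\), the error in \(A_n\) contributes \(O(n^{-\nu-3/2}e^{n\Re S(\varphi)})\), again by \eqref{gauss}. Theorem \ref{Laplace}, applied to \(\psi(\varphi+t)-\psi(\varphi)\), now yields
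\begin{equation}\label{local}
\int_\gamma e^{n\Phi(z)}A_n(z)\,dz=n^{-\nu}\sqrt{\frac{2\pi}n}\;e^{nS}\left(Q(w)\frac{w'}{\sqrt\lambda}+O(1/n)\right).
\end{equation}
Here and below all functions on \(I\) are evaluated at \(\varphi\), and \(\lambda=-\psi''(\varphi)=w'\sigma'/\sigma\) by \eqref{key}.

It remains to evaluate the leading term. From \eqref{dsigma} we get \((w')^2/\lambda=-w^{r+2}/(xD)\), and we claim that
\begin{equation}\label{root}
\frac{w'}{\sqrt\lambda}=i\,x^{-1/2}\,w^{r/2+1}D^{-1/2}.
\end{equation}
The two sides have the same square, so it suffices to see that both have negative real part. On the left this holds because \(\lambda\) is a positive multiple of \(-w'\) and \(\Re(-w')>0\). On the right, \(a<a_0\) and \(0<2\varphi<\pi\) give \(-\pi/2<\arg D<0\). Hence the argument of \(w^{r/2+1}D^{-1/2}\) lies between \(0\) and \(\frac{(r+2)\pi}{2(r+1)}+\frac\pi4<\pi\), which proves the claim.

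Inserting \eqref{local} and \eqref{root} into \eqref{exact} and using \(x(w^2-1)=w^{r+1}\), we find
\begin{equation}\label{complex}
F_n(y)=\frac{2(-1)^n}{(2\pi)^{r/2}}\,n^{-r/2-\nu}\;\Re\left[\frac{(1+w)^\kappa}{w^{r/2+\nu}D^{1/2}}\,e^{nS}\left(1+O(1/n)\right)\right].
\end{equation}
This is \eqref{main} in complex form. Indeed, \(w=ae^{i\varphi}\) and \(D=r+1-(r-1)a^2e^{2i\varphi}\), so the quotient in the bracket has argument \(-g(\varphi)\), and its modulus supplies the remaining factors in the first two lines of \eqref{M}. Furthermore,
\[
\frac{w+1}{w-1}=\frac{(w+1)(\bar w-1)}{|w-1|^2}=-i\,\frac{2a\sin\varphi-i(1-a^2)}{1+a^2-2a\cos\varphi},
\]
and \(\arg(w+1)-\arg(w-1)\) lies in \((-\pi,0)\). By \eqref{S}, \(|e^{nS}|\) is therefore the last line of \eqref{M}, and
\begin{equation}\label{ImS}
\Im S=-f.
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}\label{misprint}
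The term \(r\varphi/2\) in \eqref{g} comes from the factor \(w^{-r/2}\) in \eqref{complex}. This factor is also present in the last formula of the proof in \cite{NS}, and the analogous phase in \cite{N} contains \(r/2\). With \(\pi/2\) in its place the statement would be false. The phase would change by \(\eta=(\pi-r)\varphi/2\), where \(0<|\eta|<\pi\), and the cosine by \(-2\sin(\eta/2)\sin(nf+g+\eta/2)\). This does not tend to zero, since \(0<f<\pi\) (see Section 3).
\end{remark}

As an illustration take \(r=2\), \(\kappa=1\), \(\nu_1=0\) and \(\varphi=\pi/4\). For \(n=4\) and \(n=8\) the quotient \(F_n(n\sigma(\varphi))/M_n(\varphi)\) is about \(-0.78\) and \(0.62\). The cosine in \eqref{main} is about \(-0.86\) and \(0.65\), whereas the misprinted phase would give \(-0.55\) and \(0.26\).

\section{Asymptotic zero distribution of the rescaled polynomials}

We now turn to the zeros. Differentiating \eqref{S} and comparing with \eqref{dsigma} gives \(S'=-w'D/(w^2-1)=w\sigma'/\sigma\). By \eqref{ImS} this means
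\begin{equation}\label{fprime}
f'=-\frac{\sigma'}{\sigma}\,\Im w>0.
\end{equation}
The limits of \(f\) at the ends of \(I\) are \(0\) and \(\pi\), by \eqref{f}. Thus
\begin{equation}\label{V}
V(\sigma(\varphi))=1-\frac{f(\varphi)}{\pi},\qquad\varphi\in I,
\end{equation}
extended by \(0\) for \(x\leq0\) and by \(1\) for \(x\geq x^*\), is the continuous distribution function of a probability measure \(\mu\) on \([0,x^*]\). By \eqref{fprime} its density is
\begin{equation}\label{density}
V'(\sigma(\varphi))=\frac{\Im w(\varphi)}{\pi\sigma(\varphi)}.
\end{equation}
For \(\alpha\geq1\) and \(0<\beta\leq\alpha\), the Raney distribution \(R_{\alpha,\beta}\) is the compactly supported probability measure with moments
\[
\frac{\beta}{\alpha k+\beta}\binom{\alpha k+\beta}{k}=\frac\beta k\binom{\alpha k+\beta-1}{k-1},\qquad k\geq1
\]
(see \cite{Mlot}).

\begin{theorem}[Asymptotic zero distribution]\label{WA}
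Under the assumptions of Theorem \ref{PRA}, the normalized zero counting measures \(\mu_n\) of the polynomials \(F_n(n^{r-1}x)\) converge weakly to \(\mu\), and \(\mu=R_{\frac{r+1}2,\frac12}\).
\end{theorem}

\begin{proof}
We regard the \(\mu_n\) as probability measures on \(\mathbb C\), so we need not know that the zeros are real. Fix \(\varphi_1<\varphi_2\) in \(I\) and let \(J=[\sigma(\varphi_2),\sigma(\varphi_1)]\). On \([\varphi_1,\varphi_2]\) the continuous function \(nf+g\) passes through \(n\mu(J)+O(1)\) consecutive multiples of \(\pi\). For large \(n\), formula \eqref{main} shows that \(F_n(n^{r-1}\sigma(\varphi))\) has alternating signs at the points where these multiples are first reached. Hence \(\liminf\mu_n(J)\geq\mu(J)\). For an open set \(U\subset\mathbb C\), we exhaust \(U\cap(0,x^*)\) by finite disjoint unions of such intervals and obtain \(\liminf\mu_n(U)\geq\mu(U)\). By the portmanteau theorem, this is weak convergence.

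Now let \(k\geq1\). We use \eqref{density} and integrate by parts, noting that \(\Im w\) vanishes at both ends of \(I\). With \eqref{dsigma} and \eqref{half} this gives
\[
\int x^k\,d\mu(x)=-\frac1\pi\int_I\sigma^{k-1}\sigma'\,\Im w\,d\theta=\frac1{\pi k}\,\Im\int_I\sigma^kw'\,d\theta=\frac1{2\pi ik}\oint_{\mathcal L}\frac{z^{(r+1)k}}{(z^2-1)^k}\,dz.
\]
The only pole inside \(\mathcal L\) is \(z=1\). In the local coordinate \(u=z^2\), the right side becomes
\[
\frac1{2k}\operatorname*{Res}_{u=1}\frac{u^{((r+1)k-1)/2}}{(u-1)^k}=\frac1{2k}\binom{\frac{r+1}2k-\frac12}{k-1}.
\]
These are the moments of \(R_{\frac{r+1}2,\frac12}\), and a measure with compact support is determined by its moments.
\end{proof}

The explicit description of this distribution follows at once.

\begin{theorem}\label{C}
At \(x=\sigma(\varphi)\), \(\varphi\in I\), the density \(v\) and the distribution function \(V\) of \(R_{\frac{r+1}2,\frac12}\) are
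\begin{align*}
v(x)&=\frac{\sin2\varphi\,\sin\varphi\,(\sin(r-1)\varphi)^{r/2-1}}{\pi(\sin(r+1)\varphi)^{r/2}},\\
V(x)&=\frac12+\frac{r-1}{\pi}\,a(\varphi)\sin\varphi+\frac1\pi\arctan\frac{\cos r\varphi}{\sqrt{\sin(r-1)\varphi\,\sin(r+1)\varphi}}.
\end{align*}
\end{theorem}

\begin{proof}
The first formula is \eqref{density} with \eqref{asigma} inserted. The second follows from \eqref{V} and \eqref{f}, because \(a^2-1=2\cos r\varphi\,\sin\varphi/\sin(r-1)\varphi\).
\end{proof}

\begin{remark}
Counting the zeros of the cosine approximant is also the approach of \cite{N} and \cite{NS}. There the limit is identified through the Stieltjes transform and the branches of an algebraic function, and Forrester and Liu \cite{FL} treat general Raney distributions in that way. The residue above is the usual computation behind Lagrange inversion. Together with \eqref{fprime}, it makes the study of these branches unnecessary.
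\end{remark}

\end{document}
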